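\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\st}{\mathsf s\mathsf t}
\newcommand{\pt}[1]{\langle #1\rangle}

\title{Classification of the scattering matrices of $n$-state Hamiltonians solvable by Coordinate Bethe Ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $U(1)$-invariant nearest neighbour Hamiltonians with $n$ states per site and non-vanishing hopping terms. For every $n\ge4$ we classify the scattering matrices, hence the Bethe equations and energies, of those solvable by coordinate Bethe ansatz. Besides the two $U_q(sl_2)$ series there are exactly three further series and three sporadic cases: one with five states and two with six states, one of the latter living on an elliptic curve. Each scattering matrix belongs to finitely many Hamiltonians. For each case of the list we construct a Hamiltonian and a regular solution of the Yang--Baxter equation that generates it. No computer calculation is used.
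\end{abstract}

\section{Introduction}

The coordinate Bethe ansatz (CBA) writes eigenfunctions as sums of plane waves \cite{Bethe}. When a site can hold several excitations, it works only if the couplings obey an overdetermined system of equations. For $U(1)$-invariant three-state chains this system was studied by Alcaraz and Bariev \cite{AB}, and solved with computer algebra by Cramp\'e, Frappat and Ragoucy \cite{CFR}. Later work provided $R$-matrices for most of their models \cite{FFR,M14} and treated three-state chains with a degenerate charge \cite{CFRV}.

We know of no classification beyond three states. The question is raised at the end of \cite{CFR}, with the warning that the method used there is unlikely to extend. Melo and Martins \cite{MM1} describe the corresponding problem for $R$-matrices as beyond reach. The standard examples are the higher spin XXZ chains \cite{KR} and the chains built on nilpotent representations of $U_q(sl_2)$ at roots of unity, see \cite{MM2} and references therein. Recently Sanatani, Shiraishi and Ishii \cite{SSI} proved that the Reshetikhin condition decides whether a diagonalizable Hamiltonian has an $R$-matrix of difference form. This is a test rather than a list, and it does not cover $R$-matrices with two spectral parameters.

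In this paper we treat all $n\ge4$, for the analogues of the 19-vertex Hamiltonians of \cite{CFR}. We read the zero set of the scattering matrix as a directed graph on $\PP^1$. Outside the $U_q(sl_2)$ case, solvability forces this graph to contain a continuous family of triangles, and the possibilities can then be enumerated.

Several tools are borrowed. Our local relations are a form of the matrix product ansatz \cite{AL}. Shuffle products, wheel conditions and successive specializations come from \cite{FO,FHHSY}, see also \cite{Neg}. Proposition \ref{prop:chain} is modelled on the commutator of raising and lowering currents in a quantum affine algebra. Obtaining an $R$-matrix as a change of basis between weight functions is an idea of \cite{TV,MO}, see also \cite{YZ}.

Section \ref{sec:set} fixes the setting. Section \ref{sec:cba} states the main theorem and derives the constraints, which are solved in section \ref{sec:sol}. The Hamiltonians and $R$-matrices are built in section \ref{sec:ex}. Section \ref{sec:concl} lists what remains open.

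\section{General settings}\label{sec:set}

\subsection{Hamiltonian}

Each site has basis $|0\rangle,\dots,|N\rangle$, with $N=n-1\ge3$, and $H=\sum_x h_{x,x+1}$. The entries $h_{ij}^{kl}=\langle ij|h|kl\rangle$ vanish unless $i+j=k+l$. We put
\[
p_m=h_{0m}^{m0},\qquad q_m=h_{m0}^{0m},\qquad p=p_1,\qquad q=q_1 .
\]
We call $H$ \emph{non-degenerate} if $pq\neq0$ and, for $2\le m\le N$, none of
\begin{equation}\label{ND}
p_m,\quad h_{0m}^{m-1,1},\quad h_{1,m-1}^{m0},\qquad q_m,\quad h_{m0}^{1,m-1},\quad h_{m-1,1}^{0m}
\end{equation}
vanishes. This holds in particular if all off-diagonal entries allowed by the symmetry are non-zero. At $n=3$ it is satisfied by the generic 19-vertex models of \cite{CFR} and excludes their other models.

\subsection{Symmetries and transformations}

We call \emph{trivial} the following transformations: rescaling $h$, conjugating it by $G\otimes G$, and adding the identity, the $U(1)$ generator or a telescopic term $A\otimes1-1\otimes A$. Here $G$ and $A$ are diagonal. We use them to set $h_{00}^{00}=h_{10}^{10}=h_{01}^{01}=0$.

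Parity, $h_{ij}^{kl}\to h_{ji}^{lk}$, preserves non-degeneracy and reverses the momenta.

\section{Coordinate Bethe ansatz}\label{sec:cba}

\subsection{Results}

Let $\mathbf m=(m_x)$ be a configuration with $M$ excitations, at positions $x_1\le\dots\le x_M$. As in \cite{CFR,CRA}, the ansatz is
\begin{equation}\label{ansatz}
\psi(\mathbf m)=\sum_{\pi\in\mathfrak S_M}A_\pi\prod_{j=1}^M z_{\pi(j)}^{x_j}\prod_xN_{m_x},
\qquad \frac{A_{\pi\,(j,j+1)}}{A_\pi}=S(z_{\pi(j)},z_{\pi(j+1)}).
\end{equation}
Here $N_0=N_1=1$, and $N_{m_x}$ is a rational function of the $m_x$ variables placed on site $x$. We call $H$ \emph{solvable} if, for suitable $S$ and $N_m$, \eqref{ansatz} solves the Schr\"odinger equation on the infinite chain for all $M$ and generic $z_j$. The energy and, on $L$ periodic sites, the Bethe equations are then
\begin{equation}\label{BAE}
\varepsilon=\sum_j\Big(qz_j+\frac p{z_j}\Big),\qquad z_j^L=\prod_{i\ne j}S(z_i,z_j).
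\end{equation}

We shall see that $S(x,y)=-\Lambda(y,x)/\Lambda(x,y)$, where $\Lambda(x,y)$ and $\Lambda(y,x)$ are coprime polynomials. Let $\cC\subset\PP^1\times\PP^1$ be the curve $\Lambda=0$. We describe it in a coordinate $w$ with $z\propto(w-\alpha)/(w-\beta)$. Thus $S$ is given by $\cC$, the two points $\alpha,\beta$, and the scale of $z$, which is a twist.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|l|}
\hline
case & $n$ & curve $\cC$\\ \hline
A$_1$ & any & graph of a M\"obius map $\varphi$, with $\varphi^j\ne1$ for $j\le n$ and $\beta=\varphi^N\alpha$\\
A$_2$ & any & graph of a M\"obius map $\varphi$ of order $n$\\ \hline
B & any & graphs of $\sigma w=\mu w$ and $\rho w=\mu^{-2}w$, with $\mu$ of order $2n$\\
C & any & $x=\xi-\mu/\xi$, \ $y=\frac1{1-\xi}-\mu(1-\xi)$, \ $\xi\in\PP^1$, with $\mu$ of order $n$\\
D & even & graphs of $\sigma w=\mu-\mu^2/w$ and $\rho w=\frac1{1-w}$, with $\mu^2$ of order $n/2$\\ \hline
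E & 6 & $x=\wp(\xi-c)$, \ $y=\wp(J\xi-c)$, \ $\xi\in\CC/\mathbb Z[J]$, \ $2(1-J)c\notin\mathbb Z[J]$\\
F & 5 & graphs of $\sigma w=\mu w$ and $\rho w=\mu^{-3}w$, with $\mu$ of order $9$\\
G & 6 & graphs of M\"obius maps $\sigma,\rho$, with $\sigma,\rho,\sigma\rho$ of orders $4,3,2$\\ \hline
\end{tabular}
\end{center}
Here $J=e^{2\pi i/3}$. In cases B--G one requires $(\alpha,\beta)\in\cC$, with $\beta=\sigma\alpha$ when $\cC$ consists of two graphs.

\begin{thm}\label{thm}
Let $n\ge4$.
\begin{enumerate}
\item[(i)] The scattering matrix of a non-degenerate solvable Hamiltonian belongs to the table. Except in case A$_2$ it fixes $p/q$: in the coordinate $z$, the number $-p/q$ is the limit of $x\varphi^N(x)$ as $x\to0$ in case A$_1$, and the limit of $xy$ at the point $(0,\infty)$ of $\cC$ in cases B--G.
\item[(ii)] Up to trivial transformations, at most $2^{n-2}$ non-degenerate solvable Hamiltonians have given $S$ and $p/q$. In cases A$_1$ and A$_2$ there is at most one.
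\item[(iii)] Every curve of the table occurs. For generic admissible $(\alpha,\beta)$, and any $p/q\neq0,\infty$ in case A$_2$, there is a non-degenerate solvable Hamiltonian with this scattering matrix. It is the derivative of a regular solution of the Yang--Baxter equation.
\end{enumerate}
\end{thm}

\begin{rmk}
Cases A$_1$ and A$_2$ have the scattering matrices of the two standard series mentioned in the introduction. They continue the models gZF and SpR of \cite{CFR}. We expect case B to be a truncation at roots of unity of the $q$-oscillator $R$-matrix of $U_q(A_2^{(2)})$ of Kuniba and Okado \cite{KO}, but we have not checked this. We have not found cases C--G in the literature for $n\ge4$.
\end{rmk}

\subsection{Proofs}

We prove here the general constraints and part (ii). Parts (i) and (iii) are proved in sections \ref{sec:sol} and \ref{sec:ex}. Until section \ref{sec:ex}, $H$ is non-degenerate and solvable.

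\subsubsection{Local relations}

Write $S(x,y)=\omega(y,x)/\omega(x,y)$. For symmetric functions $F,G$, define the shuffle product
\[
F*G=\sum_{I\sqcup I'}F(z_I)\,G(z_{I'})\prod_{i\in I,\,j\in I'}\omega(z_i,z_j).
\]
It is associative. Let $P$ be the product of all the variables and let $\tau G=PG$. Then $\tau$ is an automorphism of $*$, and multiplication by $\varepsilon$ is a derivation.

Summing over the permutations inside each site, \eqref{ansatz} becomes, up to an overall factor,
\[
\psi(\mathbf m)=\cdots*\tau^xf_{m_x}*\tau^{x+1}f_{m_{x+1}}*\cdots ,
\]
where $f_m$ is a symmetric function of $m$ variables and $f_0=f_1=1$. Put $f_m=0$ for $m>N$, and
\[
[k,l]=f_k*\tau f_l,\qquad R_m=\sum h_{m0}^{kl}[k,l],\qquad L_m=\sum h_{0m}^{kl}[k,l].
\]
The Schr\"odinger equation for one occupied site, and then for two adjacent ones, gives
\begin{align}
R_m+\tau^{-1}L_m&=\varepsilon f_m,\tag{$E_m$}\\
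\sum_{k,l}h_{ij}^{kl}[k,l]&=R_i*\tau f_j+f_i*L_j .\tag{$C_{ij}$}
\end{align}
Conversely, applying $(C_{ij})$ on every bond and $(E_m)$ on every site gives the Schr\"odinger equation for any configuration. The Bethe equations \eqref{BAE} say that $F*G=G*\tau^LF$, which takes care of the closing bond of a periodic chain.

With $Y_m=h_{m0}^{m0}+h_{0m}^{0m}$, relation $(E_m)$ reads
\begin{equation}\label{Em}
D_mf_m=\sum_{k,l\ge1}\big(h_{0m}^{kl}+h_{m0}^{kl}P\big)[k,l],\qquad D_m=P\varepsilon-Y_mP-q_mP^2-p_m .
\end{equation}

\subsubsection{Two excitations}

Let $x,y$ be the variables, and put
\[
X=h_{11}^{11},\quad u=p+qP,\quad \mathsf s=h_{11}^{20}+h_{11}^{02}P,\quad \mathsf t=h_{02}^{11}+h_{20}^{11}P,\quad D=D_2 .
\]
Up to a common symmetric factor, the solution of $(E_2)$ and $(C_{11})$ is
\begin{equation}\label{L0}
\omega=\frac{\Lambda_0(x,y)}{y-x},\qquad f_2=\mathsf t\,u,\qquad \Lambda_0=D\,(u-Xx)-x\,\st ,
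\end{equation}
as in \cite{CFR}. One has $\Lambda_0(0,y)=p(py-p_2)$ and
\begin{equation}\label{ids}
\Lambda_0(x,y)-\Lambda_0(y,x)=(y-x)(\st+XD),\qquad y\Lambda_0(x,y)-x\Lambda_0(y,x)=(y-x)Du .
\end{equation}
Since $D=u(x+y)+{}$a polynomial in $P$, the greatest common divisor of $\Lambda_0(x,y)$ and $\Lambda_0(y,x)$ is a power $u^{3-d}$, with $d\in\{1,2,3\}$. We divide $\omega$ and $f_2$ by it. Then $\omega=\Lambda/(y-x)$, where $\Lambda$ has bidegree $(d,d)$. If $d=1$, \eqref{ids} gives $u\,|\,D$, $X=0$ and $u^2\,|\,\st$. So $f_2$ is always a polynomial.

Shuffle products of polynomials are polynomials. For $m\ge3$, by induction, both $D_mf_m$ and $(h_{1,m-1}^{m0}+h_{1,m-1}^{0m}P)f_m$ are polynomials, and these two prefactors are coprime. Hence $f_m$ is a polynomial. By \eqref{Em}, its degree in each variable is at most $(d-1)(m-1)$.

We write $x\to y$ if $(x,y)\in\cC$, and call $y$ a \emph{child} of $x$ and $x$ a \emph{parent} of $y$. The children of $0$ are $p_2/p$ and, $d-1$ times, $\infty$. The parents of $\infty$ are $q/q_2$ and, $d-1$ times, $0$. In particular $\infty\not\to\infty$. By coprimality, a generic arrow lies on no 2-cycle.

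\subsubsection{A chain of poles}

Let $\delta$ be an indeterminate. An element of the algebraic closure of $\CC((\delta))$ is called \emph{finite} or \emph{infinite} according to its value at $\delta=0$. We write $x\equiv y$ when these values agree. For a sequence $a_0,a_1,\dots$ put
\[
\Phi_m(w)=\prod_{j<m}S(a_j,w)=(-1)^m\prod_{j<m}\frac{\Lambda(w,a_j)}{\Lambda(a_j,w)} .
\]
The zeros of $\Phi_m$ are among the parents of the $a_j$, and its poles are among their children.

\begin{prop}\label{prop:chain}
The curve $\cC$ contains no horizontal or vertical line. There are $a_0=\delta$ and $a_1,\dots,a_{N-1}\in\CC[[\delta]]$, with $a_j\equiv p_{j+1}/p_j\ne0$ for $j\geq 1$, such that for $2\le m\le N$:
\begin{enumerate}
\item[(a)] apart from $a_{m-1}$, the function $\Phi_m$ has exactly one finite pole if $m<N$, namely a simple pole at $a_m$, and none if $m=N$;
\item[(b)] at $\delta=0$, $\Phi_m(w)=O(w)$ as $w\to\infty$.
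\end{enumerate}
\end{prop}

\begin{proof}
Fix $r\ge1$ and let $\cR=\CC[\delta]/(\delta^r)$. Let $\cS_m$ be the ring of symmetric polynomials in $m$ variables over $\cR$, and
\[
J_m=\sum_{l\ge1}\cS_{m-l}*\Big(\textstyle\prod_i(z_i-\delta)\,\cS_l\Big),\qquad V_m=\cS_m/J_m .
\]
The ordinary product by $\cS_m$ acts on $V_m$, and left shuffle products act on $\bigoplus V_m$. For $m\ge1$, $P$ acts on $V_m$ as an element of $\delta\cS_m$.

\smallskip\noindent$\bullet$ \textbf{Eigenvectors.}
We show by induction on $M\le N+1$ that $f_i*f_j\in\cR f_M$ in $V_M$ whenever $i+j=M$. For $M\le N$ we also show that $f_1*f_{M-1}$ is a unit multiple of $f_M$, and that every $Q\in\cS_M$ acts on $f_M$ by the scalar $Q(a_0,\dots,a_{M-1})$. The case $M=1$ is clear.

Let $x_j=f_{M-j}*f_j$ for $0\le j<M$, and let $\cN=\sum_j\cS_Mx_j\subset V_M$. By the induction hypothesis, every term of $(C_{M-j,j})$ that contains $\tau$ acting on some variable lies in $\delta\cN$. Hence
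\[
p_jx_j=h_{M-j,j}^{M0}\,x_0\mod\delta\cN .
\]
Now $\delta$ is nilpotent. For $M=N+1$ we have $x_0=0$, so $\cN=0$. For $M\le N$ we get $\cN=\cS_Mx_0=\cS_Mx_{M-1}$, by \eqref{ND}.

In the latter case \eqref{Em} gives $D_M\cN\subset\delta\cN$. A symmetric polynomial $Q$ acts on $g(z)*f_{M-1}$ by multiplying $g$ by $Q(z,a_0,\dots,a_{M-2})$. So the polynomials $g$ with $g*f_{M-1}=0$ in $V_M$ form an ideal of $\cR[z]$. This ideal contains a polynomial equal to $p_{M-1}z-p_M$ modulo $\delta$, hence a polynomial $z-a_{M-1}$ with $a_{M-1}\equiv p_M/p_{M-1}$. Thus $\cN=\cR x_{M-1}$, and the claims follow.

\smallskip\noindent$\bullet$ \textbf{Removing one variable.}
Let $\cR(w)$ be $\cR[w]$ with all polynomials that are non-zero modulo $\delta$ inverted. Let $V_m^w$ be $V_m\otimes\cR(w)$ with $\prod_i\Lambda(z_i,w)$ inverted. For $G\in\cS_{m+1}$ put
\[
\cF G=\frac{G(z_1,\dots,z_m,w)}{\prod_i\omega(z_i,w)} .
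\]
Then
\[
\cF(F*G)=\cF F*\Big(G\textstyle\prod_iS(z_i,w)\Big)+F*\cF G .
\]
It follows that $\cF$ maps $J_{m+1}$ into the image of $V_m[w]$ in $V_m^w$. For $v_m=f_1^{*m}$, which is a unit multiple of $f_m$ in $V_m$, it also follows that
\[
\cF v_{m+1}=\Sigma_m(w)\,v_m,\qquad \Sigma_m=1+\Phi_1+\dots+\Phi_m .
\]

Assume for the moment that $\cR f_m$ is free, and that $\Lambda(a_j,w)\not\equiv0$ for $j<m$. Then, for $\chi\in\cR(w)$:
\begin{quote}
$(*)$ if $\chi f_m$ lies in the image of $V_m[w]$, then $\chi\in\cR[w]$; if $\chi f_m=0$, then $\chi=0$.
\end{quote}
To see this, write $\Lambda=\lambda(x)\Lambda'(x,y)$, where $\Lambda'$ has no factor depending on $x$ alone. The coefficients of $\prod_i\Lambda'(z_i,w)$, as a polynomial in $w$, have no common zero. So this polynomial is not a zero divisor on $V_m[w]$. The factor $\prod_i\lambda(z_i)$ acts on $f_m$ as a unit. Clear denominators and apply an $\cR$-linear form sending $f_m$ to $1$; such a form exists because $\cR$ is self-injective.

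For $m<N$, the element $(\sum z_i-\sum_{j\le m}a_j)v_{m+1}$ lies in $J_{m+1}$. Also $v_{N+1}\in J_{N+1}$. By $(*)$,
\begin{equation}\label{Sig}
(w-a_m)\Sigma_m\in\cR[w]\quad(m<N),\qquad \Sigma_N\in\cR[w].
\end{equation}

\smallskip\noindent$\bullet$ \textbf{The case $\delta=0$.}
Here $\cF[k,l]=0$ for $l\ge2$, and $\cF[m,1]=wf_m$. The polynomial $D_{m+1}$ acts on $V_m^w$ as $p\,e_{m-1}(z)w-p_{m+1}$, where $e_{m-1}$ is the elementary symmetric function. This operator is injective, so \eqref{Em} gives, for $m<N$,
\begin{equation}\label{Fm}
\cF f_{m+1}=\frac{h_{0,m+1}^{m1}\,w}{p_mw-p_{m+1}}\,f_m .
\end{equation}
By $(*)$, $\Sigma_m$ therefore has a true pole at $a_m$ when $\delta=0$.

For any $r$, this prevents $\delta^{r-1}v_{m+1}$ from lying in $J_{m+1}$. So $\cR f_{m+1}$ is free, and the induction on $m$ continues.

Next apply $\cF$ to $(C_{1m})$, for $m\geq2$. It expresses $p_m\Phi_m$ as a linear combination of $w$ and of the coefficients in \eqref{Fm} for $f_m$ and $f_{m+1}$. This proves (b).

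\smallskip\noindent$\bullet$ \textbf{Lines.}
Suppose $\cC$ contains the line $y=c$, and take $\delta=0$. Then $c=a_1$. Neither $0$ nor $c$ lies on a vertical line, the latter by coprimality. Since $S(c,w)=0$, we find successively $\Sigma_m=\Sigma_1$ and $a_m=c$, so our assumption holds at each step. Then $\Sigma_N=\Sigma_1$ contradicts \eqref{Sig}. Parity excludes vertical lines in the same way. Thus the assumption always holds.

\smallskip\noindent$\bullet$ \textbf{Proof of (a).}
By freeness, the $a_m$ for different $r$ are compatible. Letting $r\to\infty$ in \eqref{Sig}, we find that $\Sigma_m$ has exactly one finite pole $a_m$, which is simple, and that $\Sigma_N$ has none.

Since $\Phi_m=\Sigma_m-\Sigma_{m-1}$, it remains to see that $a_m\ne a_{m-1}$. By induction $a_{m-1}\neq a_{m-2}$, and $a_{m-1}$ is a non-constant descendant of $\delta$. Hence $S(a_{m-1},a_{m-1})=-1$. So $\Sigma_m=\Sigma_{m-2}+\Phi_{m-1}(1+S(a_{m-1},w))$ is regular at $a_{m-1}$.
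\end{proof}

\subsubsection{Number of Hamiltonians with a given scattering matrix}

\begin{lem}\label{lem:ind}
The functions $\psi(\mathbf m)$ are linearly independent.
\end{lem}

\begin{proof}
After a translation, a relation reads $\sum_kf_k*\tau G_k=0$, where the $G_k$ involve fewer sites. Take the largest $k$ with $G_k\ne0$. Treat all but $k$ variables as parameters, and project to $V_k$ at $\delta=0$. Only a non-zero multiple of $f_k\,G_k$ survives, and $f_k\ne0$ in $V_k$. So all $G_k$ vanish, and we conclude by induction on the number of sites.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}(ii)]
Set $p=1$. Then $S$ and $q$ determine $\Lambda_0$. By \eqref{ids} they determine $D$, $X$ and $\st$. This leaves at most two choices for $\mathsf s$ up to scale, and only one if $d=1$.

Let two solutions $h,h'$ agree in the sectors with fewer than $M$ excitations, where $M\ge3$. If $M>N$, they agree in sector $M$ by $(C_{ij})$ and Lemma \ref{lem:ind}.

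If $M\le N$, normalize $h_{M0}^{M0}=0$ and $h_{1,M-1}^{M0}=1$, and put $\lambda=h_{1,M-1}^{0M}$. Let $\mathcal U$ be the span of the $[k,l]$ with $k,l\ge1$ and $k+l=M$. By $(C_{1,M-1})$,
\[
Z=(1+\lambda P)f_M-(1+\lambda'P)f'_M\in\mathcal U .
\]
By \eqref{Em}, $D_MD'_MZ\in\mathcal U[P]+\varepsilon\,\mathcal U[P]$. So $\varepsilon^2Z$ involves only configurations lying on three consecutive sites. But $\varepsilon^2[k,l]$ contains the configuration $(k,0,0,l)$ with coefficient $p_k^2$, and no other $[k',l']$ produces it. Hence $Z=0$.

If $\lambda=\lambda'$, then $f_M=f'_M$, and Lemma \ref{lem:ind} shows that all entries in sector $M$ agree. This is always so when $d=1$, since $f_M$ and $f_M'$ are then constants.

In general, $(D_M-D'_M)(1+\lambda P)f_M\in\mathcal U[P]$, so $D_M=D'_M$. Compare now the coefficients of $[M-1,1]$ in \eqref{Em}. If $\lambda'\ne\lambda$, we get $\lambda'=h_{M0}^{M-1,1}/h_{0M}^{M-1,1}$. So there are at most two choices in each of the sectors $2,\dots,N$.
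\end{proof}

\section{Solutions of the constraint equations}\label{sec:sol}

We prove Theorem \ref{thm}(i), working in the coordinate $z$. We say that a child of some $a_j$ \emph{cancels} if it is not a pole of the $\Phi_m$ under consideration.

\subsection{One graph (cases A)}

If $d=1$, then $\cC$ is the graph of a M\"obius map $\varphi$. With $a_j=\varphi^j\delta$,
\[
\Phi_m\propto\frac{(w-a_{-1})(w-a_0)}{(w-a_{m-1})(w-a_m)} .
\]
By (a), $\varphi^j\ne1$ for $j<n$, and either $\varphi^n=1$ or $a_N$ is infinite. These are cases A$_2$ and A$_1$.

In case A$_1$ the $f_m$ are constants. So $(C_{1N})$ says that $(p_N+qP)\,f_1*f_N$ is a combination of $[k,l]$ with $k,l\ge1$. At $(a_0,\dots,a_N)$ these are $O(\delta)$, while $f_1*f_N$ is a non-zero constant. Since $p_N\equiv pa_1\cdots a_{N-1}$, we get $\delta a_N\equiv-p/q$.

\subsection{Existence of triangles}

From now on $d\ge2$. For $w=v/\delta$ one has $\Lambda_0(\delta,w)=w(p+qv)^2+O(1)$. So the infinite children $b$ of $\delta$ satisfy $\delta b\equiv-p/q$. This gives the value of $p/q$ stated in the theorem.

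\begin{lem}\label{lem:inf}
Suppose $a_1$ has an infinite child $c$. Then $d=2$, $X=0$, and $\infty\not\to a_1$ at $\delta=0$. Moreover, either $c\to\delta$ or $u^2\,|\,\st$.
\end{lem}

\begin{proof}
We use the normalization \eqref{L0}. We have $a_1\equiv q/q_2$. So the coefficient of $w^3$ is $O(\delta)$ in $\Lambda_0(a_1,w)$. In $\Lambda_0(w,a_1)$ it is $\equiv-h_{11}^{02}h_{20}^{11}a_1^2\neq0$, so $\infty\not\to a_1$.

Evaluate at $(\delta,a_1,w)$ and divide by $\omega(a_1,\delta)\omega(\delta,w)\omega(a_1,w)$. This gives
\begin{align*}
f_1*f_2&\mapsto\gamma\Phi_2+F, & f_1*[1,1]&\mapsto w+\delta\Phi_1+\delta\Phi_2,\\
[1,2]&\mapsto\delta a_1\gamma\Phi_2+\delta wF, & [2,1]&\mapsto\gamma w+\delta G\Phi_2,
\end{align*}
where
\[
\gamma=\frac{f_2(\delta,a_1)}{\omega(a_1,\delta)},\qquad F=\frac{f_2(\delta,w)}{\omega(\delta,w)},\qquad G=\frac{f_2(a_1,w)}{\omega(w,a_1)} .
\]
Here $\gamma$ is a unit, and $G=O(1)$ for infinite $w$.

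Relation $(C_{12})$ expresses $(h_{12}^{30}+h_{12}^{03}P)f_3$ as $(p_2+qP)f_1*f_2$ plus a constant combination of the other three products. Eliminate $f_3$ with \eqref{Em}. We obtain a linear equation for $\Phi_2$.

Let $w=v/\delta$ be infinite, with $v\not\equiv-p/q$. To leading order, $D_3$ equals $a_1w(p+qv)$, and the coefficient of $\Phi_2$ in our equation equals $\gamma a_1^2w(p+qv)^2$. The other terms have no pole at $w$. So every infinite pole $w$ of $\Phi_2$ satisfies $\delta w\equiv-p/q$.

Now let $v$ be an indeterminate. Then $F=O(1)$ and $\Phi_1=O(w)$, and the equation gives
\[
(p+qv)\Phi_2=\text{const}\cdot w+O(1).
\]
Also $w/S(a_1,w)\equiv\ell(v)$, where $\ell$ is a polynomial of degree at most one. Hence $(p+qv)\Phi_1\equiv\text{const}\cdot\ell(v)$.

On the other hand, \eqref{L0} gives $\Phi_1=Xw/(p+qv)+O(1)$. If $X=0$, it gives $\Phi_1\equiv(\st-u^2)/u^2$, evaluated at $P=v$. So $X=0$ and $u\,|\,\st$, whence $d=2$.

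Finally, if $c\not\to\delta$, then $c$ is a pole of $\Phi_2$. So $\delta c\equiv-p/q$, hence $\ell(-p/q)=0$ and $u^2\,|\,\st$.
\end{proof}

\begin{lem}
$d\ne3$.
\end{lem}

\begin{proof}
Let $d=3$. By Lemma \ref{lem:inf}, the three children of $a_1$ are finite. By (a), two of them, counted with multiplicity, are parents of $\delta$. So the arrows from these two parents to $\delta$, and the arrow $\delta\to a_1$, lie on triangles.

The third parent $b'$ of $\delta$ is infinite, because $\Lambda_0(x,0)$ has degree at most two. The arrow $b'\to\delta$ lies on no triangle. Otherwise $\infty$ would be a child of $\infty$ or of $a_1$ at $\delta=0$.

Hence the component of $\cC$ through $(b',\delta)$ contains none of the three former arrows. It is therefore a graph $x=\psi(y)$ with $\psi(0)=\infty$, and $\psi^{-1}(\delta)$ consists of infinite children of $\delta$. These are of order $1/\delta$. So the only zero of $\psi$ is a simple zero at $\infty$. Thus $\psi(y)\propto1/y$, and the component is symmetric, contrary to coprimality.
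\end{proof}

So $d=2$. The children of $\delta$ are $a_1$ and one infinite point $b$. If $\cC$ is reducible, it consists of the graphs of two M\"obius maps, with $\sigma\delta=b$ and $\rho\delta=a_1$. By coprimality, none of $\sigma^2,\rho^2,\sigma\rho$ is the identity.

\begin{lem}\label{lem:tri}
The arrow $\delta\to a_1$ lies on exactly one triangle.
\end{lem}

\begin{proof}
The child $a_2$ of $a_1$ is a pole of $\Phi_2$, so $a_2\not\to\delta$. Suppose that the other child $c$ is not a parent of $\delta$ either. Then $c$ is infinite by (a). By Lemma \ref{lem:inf}, for some constant $\lambda$,
\[
\Lambda=u\,(y+\lambda x)-Y_2P-q_2P^2-p_2 .
\]
In particular $\infty\to0$. If $\cC$ were reducible, we would have $\rho^2(0)=\infty$. Since $\sigma^2\ne1$, also $\rho(\infty)=0$. Then $\rho^3=1$ and $c\to\delta$.

So $\cC$ is irreducible, and no generic arrow lies on a triangle. Consequently a child of $a_2$ can cancel in $\Phi_3$ only if it is a parent of $\delta$.

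\emph{Suppose $a_2\not\equiv a_1$.} Both children of $a_2$ are finite, so one of them cancels. Then $\delta$ has a finite parent, so $\lambda\ne0$, and every generic arrow lies on a 4-cycle.

Take the arrow from the infinite parent of $\delta$. At $\delta=0$ its cycle is $\infty\to0\to v\to v'\to\infty$, with $v\in\{\infty,a_1\}$ and $v'\in\{0,a_1\}$. Since $\infty\not\to a_1$, and the children of $a_1$ are $\infty$ and $a_2$, only $(v,v')=(\infty,0)$ is possible.

Near $(0,\infty)$ and near $(\infty,0)$, the curve is a smooth branch on which $xy$ tends to $-p/q$. So two steps of the cycle define a germ $\delta\mapsto\delta+O(\delta^2)$ whose square is the identity. Such a germ is the identity. This gives a generic 2-cycle, a contradiction.

\emph{Suppose $a_2\equiv a_1$.} At $\delta=0$, $S(a_1,w)$ has a simple pole at $\infty$, and $\Phi_1=-(\lambda pw-p_2)/(pw-p_2)$. So (b) for $m=3$ forces $\lambda=0$. Then $\delta$ has no finite parent, and the finite child of $a_2$ does not cancel. Thus $N\ge4$ and $a_3\equiv a_1$. Now $\Phi_4$ grows like $w^2$, contrary to (b).
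\end{proof}

If $\cC$ is reducible, a triangle on $\delta\to a_1$ means $\sigma^2\rho=1$, $\rho^3=1$ or $\sigma\rho^2=1$. The last relation gives two triangles. So exactly one of the first two holds.

\subsection{Strips of triangles (cases B, C, D, E)}\label{sec:strip}

We treat three situations together. In each we define $a_j$ for all $j\in\mathbb Z$.
\begin{itemize}
\item $\sigma^2\rho=1$. Put $a_j=\rho^j\delta$.
\item $\sigma^3=\rho^3=1$. Put $a_{j+1}=\rho a_j$ for $j$ even and $a_{j+1}=\sigma a_j$ for $j$ odd.
\item $\cC$ is irreducible. Its normalization has genus at most one. It carries the involution $\iota$ of the double cover $x$. By Lemma \ref{lem:tri} it also carries an automorphism $U$ of order three, which sends an arrow to the next arrow of its triangle. Thus $y=x\circ U$. The maps $\iota$ and $U$ do not commute, since $y$ is not a function of $x$. Put $T=\iota U$ and $a_j=x(T^j\xi)$, where $\xi$ is the arrow $\delta\to a_1$.
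\end{itemize}
Let $c_j$ be the child of $a_j$ other than $a_{j+1}$, so that $c_0=b$. In all three situations $c_j\to a_{j-1}$, and the parents of $a_j$ are $a_{j-1}$ and $c_{j+1}$. Hence
\[
\Phi_m\propto\frac{(w-a_{-1})(w-a_0)(w-c_m)}{(w-a_{m-1})(w-a_m)(w-c_0)} .
\]

For $m\le N$ the point $a_m$ is finite. Otherwise, by (b), $a_{-1}$ or $c_m$ would be infinite. These are children of $c_0$ and of $a_m$, so we would get $\infty\to\infty$. By induction and (a), our $a_m$ are those of Proposition \ref{prop:chain}, and $N$ is the first $m$ with $a_m\in\{a_{-1},a_0\}$.

In the first situation, this says that $\rho$ has order $n$. If $\sigma$ had odd order $n$, then $a_{(n-1)/2}=b$ would be infinite. So $\sigma$ has order $2n$, which is case B.

In the second situation, a coincidence $a_i=a_j$ with $i-j$ odd would make $\sigma$ and $\rho$ commute, forcing $\sigma=\rho^{\pm1}$. So $\sigma\rho$ has order $n/2$. Place at $\infty$ a fixed point of $\sigma\rho$ not fixed by $\rho$, and its $\rho$-orbit at $\infty,0,1$. This gives case D.

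In the third situation, $a_i=a_j$ means $T^{i-j}\in\{1,\iota\}$. The value $\iota$ would make $\iota$ and $U$ commute. So $T$ has order $n$.

In genus zero, place at $\infty$ a fixed point of $T$ not fixed by $\iota$, and its $U$-orbit at $\infty,0,1$. Then
\[
U\xi=\frac1{1-\xi},\qquad \iota\xi=-\frac\mu\xi,\qquad T\xi=\mu(\xi-1),
\]
which is case C. In genus one, $U$ is not a translation, for $T$ would then be an involution. So the curve is $\CC/\mathbb Z[J]$, $U$ is multiplication by a primitive cube root of unity, and $T$ has order six. This is case E; the two cube roots give the same family, since $\xi\mapsto J\xi$ and $\xi\mapsto J^2\xi$ are treated below.\footnote{More precisely, the table is to be read with $J$ either primitive cube root of unity. The two choices are exchanged by parity.}

\subsection{The remaining curves (cases F, G)}

It remains to treat $\rho^3=1$, $\sigma^3\neq1$. Then $a_1=\rho\delta$, $a_2=\sigma a_1$ and
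\[
\Phi_3\propto\frac{(w-\delta)(w-\sigma^{-1}\delta)(w-\sigma^{-1}a_1)(w-\rho^{-1}a_2)}{(w-b)(w-a_2)(w-\sigma a_2)(w-\rho a_2)} .
\]
Compare $\sigma a_2$ and $\rho a_2$ with the four zeros. Apart from relations already excluded, a cancellation requires $\sigma^3\rho=1$ or $(\sigma\rho)^2=1$.

\smallskip\noindent$\bullet$ \textbf{$\sigma^3\rho=1$.}
Then $\sigma$ has order nine. With $\pt i=\sigma^i\delta$, the chain is $\pt0,\pt6,\pt7,\pt4$. The poles of $\Phi_4$ are $a_3$ and $b$. So $N=4$, which is case F.

\smallskip\noindent$\bullet$ \textbf{$(\sigma\rho)^2=1$.}
Then $a_3=\sigma a_2$, and
\[
\Phi_4\propto\frac{(w-\delta)(w-\sigma^{-1}a_1)(w-\rho^{-1}a_2)(w-\rho^{-1}a_3)}{(w-b)(w-a_3)(w-\sigma a_3)(w-\rho a_3)} .
\]
The point $\sigma a_3$ is finite, because $a_3\not\equiv0$. Suppose $\rho a_3$ is infinite. By (b), one of the zeros is then infinite. Work at $\delta=0$.
\begin{itemize}
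\item From $\rho\sigma\rho=\sigma^{-1}$ we get $\rho^{-1}a_2=\sigma(\infty)\ne\infty$.
\item We have $\rho^{-1}a_3\ne\infty$, since $\rho$ does not fix $\infty$.
\item If $\sigma^{-1}a_1=\infty$, then $a_2=\rho a_1$ and $\rho a_2=0$. But $\rho a_2=\sigma^{-1}(0)\ne0$.
\end{itemize}
So both children of $a_3$ are finite, and one of them cancels. Comparing with the zeros, either $\sigma^4=1$, or $\sigma$ and $\rho$ commute.

If they commute, $\sigma$ has order six and $\rho=\sigma^2$. The chain is $\pt0,\pt2,\pt3,\pt4,\pt5$, and $\Phi_5$ has a pole at $\delta$. This contradicts (a), as $a_5\not\equiv0$.

If $\sigma^4=1$, the group generated is $\mathfrak S_4$ and $a_4=\rho a_3$. Both children $\sigma a_4=\rho^{-1}a_2$ and $\rho a_4=\rho^{-1}a_3$ cancel. So $N=5$, which is case G.

\smallskip\noindent$\bullet$ \textbf{No cancellation.}
Then $\rho a_2$ is infinite and $a_3=\sigma a_2$. By (b), a zero of $\Phi_3$ is infinite. Since $\sigma^2\ne1$ and $\rho$ does not fix $\infty$, this zero is $\sigma^{-1}a_1$. At $\delta=0$ we therefore have
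\[
\rho\pt0=\pt2,\qquad\rho\pt3=\pt1,\qquad a_3=\pt4\ne\pt0 .
\]
Both children of $a_3$ are finite. So one of them equals a zero of $\Phi_3$ or $\rho^{-1}a_3$. This implies that $\sigma^4=1$, or that $\sigma\rho\sigma^2\rho=1$, or that $\sigma$ and $\rho$ commute.

The first contradicts $\pt4\ne\pt0$. The second fails because $\sigma\rho\sigma^2\rho$ sends $\pt3$ to $\pt2$. In the third, $\rho=\sigma^2$ and $\pt5=\pt1$, so again $\sigma^4=1$.

This completes the proof of Theorem \ref{thm}(i). \qed

\section{Hamiltonians and $R$-matrices}\label{sec:ex}

We prove Theorem \ref{thm}(iii), first in cases B--G. We now use the coordinate $w$. Polynomials of bounded degree are viewed as sections of line bundles on $\PP^1$, so $\omega=\Lambda(x,y)/(y-x)$ has bidegree $(1,1)$. The \emph{excess} of a symmetric function is its degree in each variable minus its number of variables. The product of two functions with the same excess has that excess. A factor $\prod(w-c)$ always means the product over all the variables of the function that it multiplies.

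\subsection{Paths and cycles}

Let $a_0\to\dots\to a_{N-1}$ be the path found in section \ref{sec:sol}. Let $c_j$ be the other child of $a_j$, and let $c_{N-1},a_N$ be the two children of $a_{N-1}$. They are functions of the first arrow $\xi$, which runs over a smooth compact curve. The $a_j$ have degree $\nu=2$ in cases C and E, and $\nu=1$ otherwise. We set $\alpha=a_0$ and $\beta=c_0$.

For generic $\xi$ the following holds.
\begin{quote}
(P) The points $a_0,\dots,a_{N-1}$ are distinct, and differ from the $c_j$ and from $a_N$. Each of $c_1,\dots,c_{N-1},a_N$ closes a cycle with a segment of the path. If two of $c_0,\dots,c_{N-1},a_N$ coincide, their segments are disjoint, the segment of $c_0$ being $\{a_0\}$.
\end{quote}

In cases B--E the cycles are the triangles $(a_{j-1},a_j,c_j)$ and the $n$-cycle $(a_0,\dots,a_N)$. No $a_i$ equals a $c_j$. In case B this is a matter of parity of exponents. In cases C, D and E it is seen at the point $\xi_0$ defined below. In particular there is no generic 2-cycle, so $c_j\ne c_{j+1}$.

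In case F the path has exponents $0,6,7,4$, and $c_0,c_1,c_2,c_3,a_4$ have exponents $1,3,8,1,5$. The cycles are $(0,6,3)$, $(0,6,7,8)$, $(7,4,1)$ and $(6,7,4,5)$.

In case G, the points $a_0,\dots,a_4$ and $c_0,\dots,c_4,a_5$ are the images of $a_1$ under
\[
\rho^{-1},\,1,\,\sigma,\,\sigma^2,\,\rho\sigma^2\qquad\text{and}\qquad \sigma\rho^{-1},\,\rho,\,\rho\sigma,\,\sigma^3,\,\rho^2\sigma^2,\,\sigma\rho\sigma^2 .
\]
These are eleven distinct elements of $\mathfrak S_4$; take $\sigma=(1234)$ and $\rho=(132)$. The cycles come from the relations $\rho^3,(\sigma\rho)^2,\sigma^4,\rho^3,(\rho\sigma)^2$.

Put $\Omega_j=\prod_{i<k<j}\omega(a_k,a_i)$, which is non-zero by (P). The \emph{amplitude} of a symmetric function $G$ on the path of length $j$ is $G(a_0,\dots,a_{j-1},\cdot)/\Omega_j$.

\subsection{The site functions}

In each case we choose a cycle $\Theta$ of length $r$ such that
\[
\prod_{\theta\in\Theta}\omega(w,\theta)=\kappa\prod_{\theta\in\Theta}\omega(\theta,w)
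\]
with $\kappa$ constant. We also choose a function $g$ of $r$ variables and of excess $-2$. The path starts along $\Theta$ at a special value $\xi=\xi_0$.

\smallskip\noindent$\bullet$ \textbf{Cases B and F.}
Take $\Theta=\{0\}$ and $g=1/w$. Then $\kappa=-\mu^{-1}$ and $\kappa=-\mu^{-2}$ respectively.

\smallskip\noindent$\bullet$ \textbf{Cases C and E.}
Let $\xi_0$ be a fixed point of $T$ that is not fixed by $\iota$. At $\xi_0$ all $a_j$ equal one point $\theta$, and all $c_j$ equal another. Indeed, $x(U^2\xi_0)=x(\xi_0)$ would force $U\xi_0=\xi_0$, hence $\iota\xi_0=\xi_0$. So $\theta$ has the same parents as children.

Take $\Theta=\{\theta\}$ and $g=1/(w-\theta)$, in a coordinate where $\theta$ is finite. Letting $w\to\theta$ shows that $\kappa$ is the slope of $\cC$ at $(\theta,\theta)$. This is the multiplier of $T$, so $\kappa$ has order $n$.

\smallskip\noindent$\bullet$ \textbf{Case D.}
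Take $\Theta=\{\infty,0\}$ and $g=1$. At $\xi_0$ the $a_j$ lie in $\Theta$ and the $c_j$ lie in $\{\mu,1\}$. From $\Lambda=(y-xy-1)(xy-\mu x+\mu^2)$ one finds $\kappa=1/\mu$. We then move to a coordinate where $\Theta$ is finite.

\smallskip\noindent$\bullet$ \textbf{Case G.}
Take $\Theta=\{\theta,\rho\theta,\sigma\rho\theta\}$, where $\sigma^2\rho\theta=\theta$. Its children and its parents both form the multiset $\Theta\sqcup\{\sigma\theta,\rho^2\theta,\sigma\rho\theta\}$.

Let $x_0,x_1$ be the fixed points of $\sigma\rho$, and let $W=\{x_0,\rho x_0\}$. In the space $\PP^3$ of unordered triples, the $\rho$-orbits form a line. So do the triples containing $W$, and these two lines meet. Let $g$ be the equation of the plane they span.

Let $f_2\neq0$ be the symmetric polynomial of degree one in each variable that vanishes on $W$ and on $\{\alpha,\beta\}$.

\medskip
With $Q=\kappa^r$ and $(i)_Q=1+Q+\dots+Q^{i-1}$, we have in all cases $(i)_Q\ne0$ for $1\le i\le N/r$. Define
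\[
\partial G=\frac{G(\Theta,\cdot)}{\prod_w\prod_{\theta\in\Theta}\omega(\theta,w)} ,
\]
where evaluation is replaced by the residue if $r=1$. A cycle cannot be split between two factors of a shuffle product. Hence
\begin{equation}\label{der}
\partial(F*G)=\partial F*G+\kappa^{|F|}F*\partial G ,
\end{equation}
where $|F|$ is the number of variables of $F$. One has $\partial g\ne0$; in case G this is shown in the proof of Lemma \ref{lem:tame}.

Put $g_L=g\prod(w-\beta)$ and $g_R=g\prod(w-\alpha)$, and let $f_0=1$, and $f_1=1$ if $r\geq2$. For $m=rl+j\le N$ with $0\le j<r$, define
\begin{equation}\label{fm}
f_m=\sum_{i=0}^l\gamma_i\;g_L^{*i}*f_j*g_R^{*(l-i)},\qquad
\frac{\gamma_{i+1}}{\gamma_i}=-\kappa^{ri+j}\,\frac{(l-i)_Q}{(i+1)_Q}\,\frac{\partial g_R}{\partial g_L},\qquad \gamma_0=1 .
\end{equation}
By \eqref{der}, $\partial f_m=0$. In particular $f_m$ is a polynomial, also when $r=1$. It has excess $-1$.

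It vanishes when two of its variables are $\alpha$ and $\beta$. Indeed, $\alpha$ cannot enter $g_R$, $\beta$ cannot enter $g_L$, and $\omega(\alpha,\beta)=0$.

On the path $(a_0,\dots,a_{m-1})$ only the term $i=l$ survives, and it is non-zero. In case G this uses that each triple of consecutive points of the path equals $\Theta$ at $\xi_0$.

\subsection{A vanishing lemma}

A \emph{letter} is $g$, or one of the $f_j$ with $0<j<r$, multiplied by factors $\prod(w-c)$. A \emph{word} is a shuffle product of letters with the same excess.

Given divisors $E_1,\dots,E_N$ on the curve of $\xi$, call a symmetric polynomial \emph{tame} if:
\begin{itemize}
\item it vanishes whenever some of its variables form one of the cycles of (P), for any $\xi$;
\item for each $j\leq N$, its amplitude on the path of length $j$ has poles bounded by $E_j$.
\end{itemize}

\begin{lem}\label{lem:tame}
There are divisors with $\deg E_j<j\nu$ such that every linear combination $G$ of words with $\partial G=0$ is tame.
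\end{lem}

\begin{proof}
A term of a word vanishes if some variable lies in a letter to the left of one of its children. So words vanish on the cycles of (P). Here we use, in case G, that $g$ vanishes on $\rho$-orbits.

On a path, the surviving terms cut it into consecutive blocks, each inside one letter. The factors $\omega$ between different blocks cancel against $\Omega_j$. So the poles of the amplitude come from the blocks.

If $r=1$, the poles are bounded by the sum of the divisors $a_i=\theta$, for $i<j$. This sum has degree $j\nu$ and contains $j\xi_0$.

If $r=2$, then $\omega(a_{i+1},a_i)$ has just two simple zeros, where $a_0$ is fixed by $\sigma\rho$. So the poles are bounded by $\lfloor j/2\rfloor$ times these two points. This settles odd $j$.

In both cases it is thus enough to show that, for $j=rl$, there is no pole of order $l$ at $\xi_0$. In the coefficient of this pole, $l$ letters are evaluated on $\Theta$ and the other letters carry the remaining variables. Each remaining variable $w$ contributes $\prod_\theta\omega(\theta,w)^l$, and a factor $\kappa$ for each of the $l$ letters on its right. By \eqref{der}, this coefficient is a non-zero multiple of $\partial^lG/((1)_Q\cdots(l)_Q)$. The denominator accounts for the order in which $\partial$ removes the letters. So the coefficient vanishes.

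In case G, let $\xi_0,\xi_0'$ be the two points where $\sigma^2\rho$ fixes $a_0$. Let $\xi_1$ and $\xi_2$ be the points $a_0=x_1$ and $a_3=x_1$. For a block of two or three points, the zeros of its factor $\Omega$ are simple. They occur where the block contains a 2-cycle, where it is a $\rho$-orbit, and, for triples, at $\xi_0$ and $\xi_0'$. The letters vanish on $W$ and on $\rho$-orbits. So the possible poles are the following, all simple:
\[
\begin{array}{c|c|c|c|c|c}
\text{block}& a_0a_1,\ a_1a_2 & a_2a_3,\ a_3a_4 & a_0a_1a_2 & a_1a_2a_3 & a_2a_3a_4\\ \hline
\text{poles}& \xi_1 & \xi_2 & \xi_1,\xi_0,\xi_0' & \xi_1,\xi_2,\xi_0,\xi_0' & \xi_2,\xi_0,\xi_0'
\end{array}
\]
The amplitude of $g$ on $a_0a_1a_2$ is non-zero, since $g(a_0,a_1,w)\propto w-c_1$. It has degree $-3$, so all three poles are present. Hence $g(\Theta)\ne0$.

At $\xi_0$ the factors $\omega(a_2,a_0)$ and $\omega(a_3,a_1)$ have simple zeros, and $\omega(a_3,a_0)$ has a simple pole. So $\Omega_3$ and $\Omega_4$ have simple zeros there, and these are cancelled by $G(\Theta,\cdot)=0$. We can therefore take $E_1=0$ and
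\[
E_2=\xi_1,\quad E_3=\xi_1+\xi_0',\quad E_4=\xi_1+\xi_2+\xi_0',\quad E_5=\xi_1+\xi_2+\xi_0+\xi_0' .\qedhere
\]
\end{proof}

We shall use two facts about a tame polynomial $G$.

First, $G(a_0,\dots,a_{j-1},\cdot)$ is divisible by $\prod(w-c_i)$ for $1\le i<j$, and by $\prod(w-a_N)$ if $j=N$. If $G$ vanishes on $\{\alpha,\beta\}$, it is also divisible by $\prod(w-c_0)$. Coinciding roots count with multiplicity, because disjoint segments can be moved independently.

Second, tameness survives the specialization of some variables, and division by $\prod(w-c)$ with $c$ transcendental over $\CC$. Indeed, such a division could only create poles at transcendental points, where $\Omega_j\ne0$ and the quotient is still a polynomial.

\begin{lem}\label{lem:van}
A tame polynomial $G$ in $M\ge1$ variables with excess $-2$ is zero.
\end{lem}

\begin{proof}
We use induction on $M$. Let $\xi$ be generic over the coefficients of $G$. We show, by decreasing induction on $j\le\min(M,N)$, that $G(a_0,\dots,a_{j-1},\cdot)=0$.

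If $j=M$, the amplitude is a section of degree $-M\nu$ with fewer than $M\nu$ poles. So it vanishes.

If $j<M$, each remaining variable has the $j$ roots $c_1,\dots,c_{j-1},a_j$. The last one comes from the previous step or, for $j=N$, from a cycle. The quotient is tame, has excess $-2$, and has $M-j$ variables. So it vanishes.

The case $j=1$ gives $G=0$.
\end{proof}

\subsection{The $R$-matrix and the Hamiltonian}

Take two independent generic points $\xi,\xi'$, and mark with a prime the objects attached to $\xi'$. Let $\cW_M$ be the space of tame polynomials in $M$ variables, of excess $0$, that vanish on $\{\alpha,\beta\}$ and on $\{\alpha',\beta'\}$. For $k+l=M$ and $0\le k,l\le N$, put
\[
B_{kl}(\xi,\xi')=\Big(f_k\textstyle\prod(w-\beta')\Big)*\Big(f'_l\prod(w-\alpha)\Big).
\]
These are tame by Lemma \ref{lem:tame}. The point $\alpha$ must enter the left factor, and then so must its child $\beta$. Likewise $\beta'$ and $\alpha'$ must enter the right factor. So $B_{kl}\in\cW_M$.

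\smallskip\noindent$\bullet$ \textbf{The $B_{kl}$ are linearly independent, also at $\xi'=\xi$.}
Set $i$ of the variables to $a_0,\dots,a_{i-1}$. All of them must enter the left factor. So $B_{kl}$ vanishes for $k<i$, and does not vanish for $k=i$. The same argument applies to products of three factors.

\smallskip\noindent$\bullet$ \textbf{They span $\cW_M$.}
It suffices to show that $G\in\cW_M$ is zero if it vanishes on all the points
\[
(a_0,\dots,a_{i-1},a'_0,\dots,a'_{j-1}),\qquad i+j=M,\quad i,j\le N.
\]
We show, by decreasing induction on $i+j\le M$, that $G$ vanishes whenever $i+j$ of its variables are specialized in this way. Each remaining variable has the $i+j+2$ roots
\[
c_0,\dots,c_{i-1},\,a_i,\qquad c'_0,\dots,c'_{j-1},\,a'_j .
\]
The quotient is tame with excess $-2$, so it is zero by Lemma \ref{lem:van}. The case $i=j=0$ gives $G=0$.

\smallskip\noindent$\bullet$ \textbf{Cases A.}
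Take $f_m=1$. Let $(\alpha,\beta)$ depend on a parameter $\xi$, with $\beta=\varphi^N\alpha$ in case A$_1$ and with arbitrary non-zero velocities in case A$_2$. Put $a_j=\varphi^j\alpha$.

Let $\cW_M$ consist of the symmetric polynomials of degree one in each variable that vanish on $(a_0,\dots,a_N)$ and on $(a_0',\dots,a_N')$. These $n$ points must all enter the same factor of $B_{kl}$, so $B_{kl}\in\cW_M$. Independence is proved as above. In the spanning argument, the two roots $a_i$ and $a'_j$ already exceed the degree.

\medskip
In all cases $\cW_M$ is symmetric under $\xi\leftrightarrow\xi'$, so it has two bases. Put $\hat f_m=f_m/\prod(w-\beta)$, and let $\tau$ be multiplication by $\prod z$, where $z=\text{const}\cdot(w-\alpha)/(w-\beta)$. The change of basis defines a matrix $\check R(\xi',\xi)$ by
\begin{equation}\label{ZF}
\hat f_i'*\tau'\hat f_j=\sum_{k,l}\check R_{ij}^{kl}(\xi',\xi)\;\hat f_k*\tau\hat f'_l .
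\end{equation}
It is rational and $U(1)$-invariant. By independence at $\xi'=\xi$, it is regular there and $\check R(\xi,\xi)=1$. A product of three factors can be reversed in two ways, and such products are independent. So $\check R$ satisfies the braided Yang--Baxter equation.

Define $h=\partial_{\xi'}\check R|_{\xi'=\xi}$, and let a dot denote $\partial_\xi$. Differentiating \eqref{ZF} gives $(C_{ij})$ for the $\hat f_m$, with
\[
R_m=\dot{\hat f}_m,\qquad L_m=\tau\big(\varepsilon\hat f_m-\dot{\hat f}_m\big),\qquad
\varepsilon=\sum_w\Big(\frac{\dot\beta}{w-\beta}-\frac{\dot\alpha}{w-\alpha}\Big).
\]
The cases $j=0$ and $i=0$ show that these are the $R_m$ and $L_m$ of $h$. Relation $(E_m)$ is then evident.

In the coordinate $z$, each term of $\varepsilon$ is a constant plus $qz+p/z$, with $p\propto\dot\alpha\neq0$ and $q\propto\dot\beta\neq0$. The factor $\prod(w-\beta)^{-1}$ is an overall normalization of $\psi$. So $h$ is solvable, with the prescribed scattering matrix. Its entries are obtained from \eqref{fm} and \eqref{ZF} by linear algebra.

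Finally we check non-degeneracy. In the coordinate $z$ one has $a_0=0$, the other $a_j$ with $j<N$ are finite and non-zero, and $f_m(a_0,\dots,a_{m-1})\ne0$.
\begin{itemize}
\item Evaluating \eqref{Em} on this path gives $p_m=p\,a_1\cdots a_{m-1}\ne0$.
\item Evaluating $(C_{1,m-1})$ on it shows that $h_{1,m-1}^{m0}f_m$ equals the non-zero value of $p_{m-1}f_1*f_{m-1}$.
\item Evaluating \eqref{Em} on $(a_0,\dots,a_{m-2},w)$ leaves a non-zero left-hand side, and only the term $h_{0m}^{m-1,1}$ on the right.
\end{itemize}
Reversing all arrows preserves each case of the table. The polynomial $f_m$ does not vanish on the reversed path ending at $\beta$, where only the term $i=0$ of \eqref{fm} survives. So the same argument gives the other three conditions in \eqref{ND}.

This proves Theorem \ref{thm}(iii). \qed

\section{Conclusion}\label{sec:concl}

For every number of states $n\geq4$, we have determined which curves occur as scattering data of non-degenerate $U(1)$-invariant chains solvable by CBA. Each of them is realized by a chain with a regular $R$-matrix. In this sense the coordinate Bethe ansatz produces no scattering curve beyond those reached by the Yang--Baxter equation.

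Some points are not settled here. In cases B--G we bound the number of Hamiltonians sharing a scattering matrix, but we do not determine it, and we construct an $R$-matrix for only one of them. They all have the same Bethe equations and energies. Part (iii) of the theorem concerns generic $(\alpha,\beta)$, so in cases B--G finitely many points of each curve are left undecided. We have not addressed the completeness of the Bethe states on a finite ring.

It would also be natural to classify the degenerate chains, which would extend the 17-vertex and 14-vertex models of \cite{CFR}, and to identify the quantum algebras behind cases C--G.

\end{document}
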